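\documentclass[paper=a4,fontsize=10pt,DIV=12,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\addtokomafont{sectioning}{\rmfamily}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Problem}[4]{\begin{problem}#1
  \begin{description}[nosep,leftmargin=2cm,style=sameline,font=\normalfont\itshape]
  \item[Input:] #2 \item[Parameter:] #3 \item[Question:] #4
  \end{description}\end{problem}}
\newcommand{\miniheading}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WP}{\textsf{\upshape W[P]}}
\newcommand{\Wone}{\textsf{\upshape W[1]}}
\newcommand{\Mini}{\textsf{\upshape MINI[1]}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Short Proofs for Vertex Individualization\\ and Fixing Number}
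\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the principal results of Arvind, Fuhlbr\"uck, K\"obler,
Kuhnert, and Rattan on breaking the symmetries of a colored graph.
\begin{enumerate}
\item Their dichotomy says that choosing $k$ vertices whose individualization
  makes a graph discrete, amenable, compact, or refinable is \WP-hard for color
  class size~$4$ and is possible in logspace for color class size~$3$. We
  obtain the hardness from one gadget and one explicit equitable partition, and
  the algorithm from a reachability criterion that needs no case analysis.
\item Their \Mini-hardness results for fixing number and base size are
  strengthened to \Wone-hardness. For the dual parameter, a commutator argument
  of Bochert gives a kernel with fewer than $2k$ points.
\end{enumerate}
\end{abstract}

\section{Introduction}

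Let $X$ be a vertex-colored graph. It is \emph{$b$-bounded} if no color class
has more than $b$ vertices, and \emph{rigid} if the identity is its only
color-preserving automorphism. A partition of the vertices is \emph{equitable}
if its cells are monochromatic and any two vertices of one cell have equally
many neighbors in each cell. Color refinement computes the coarsest equitable
partition, called the \emph{stable} partition. To \emph{individualize} a vertex
is to give it a color of its own.

The graph $X$ is \emph{discrete} if all stable cells are singletons,
\emph{amenable} if color refinement tells it apart from every non-isomorphic
graph, and \emph{refinable} if the stable cells are the orbits of its
automorphism group. A \emph{fractional automorphism} is a doubly stochastic
matrix that commutes with the adjacency matrix and vanishes between different
colors. If each of these is a convex combination of automorphisms, $X$ is
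\emph{compact}. It is known~\cite{AKRV} that
\begin{equation}\label{eq:hier}
  \textsc{Discrete}\subseteq\textsc{Amenable}\subseteq
  \textsc{Compact}\subseteq\textsc{Refinable}.
\end{equation}

\Problem{$k$-$\CC$, for a class $\CC$ of colored graphs}
  {A colored graph $X$ and a number $k$}{$k$}
  {Can $X$ be turned into a member of $\CC$ by individualizing $k$ vertices?}

Our main subject is the following dichotomy of Arvind, Fuhlbr\"uck, K\"obler,
Kuhnert, and Rattan~\cite[Theorems 4.2 and 4.10, Corollary 4.13]{AFKKR}.
Numbers and comparisons refer to the arXiv version of their paper; the journal
version was not consulted.

\begin{theorem}\label{th:main}
Let $\CC$ be one of the classes in~\eqref{eq:hier}.
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item $k$-$\CC$ is \WP-hard on $4$-bounded graphs, even on rigid ones.
\item On $3$-bounded graphs, $k$-$\CC$ is decidable in logspace. A smallest
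  vertex set whose individualization puts the graph into $\CC$, or makes it
  rigid, is also computable in logspace.
\end{enumerate}
\end{theorem}

The original proof of (a) combines the parity gadget of Cai, F\"urer, and
Immerman~\cite{CFI} with an implication gadget that comes
from~\cite{Grohe,AKRV}. It builds three successive graphs, and it compares the
progress of color refinement in different copies of a circuit. We keep the
parity gadget and the idea of using one copy of the circuit per input. We extend
the implication gadget to two premises, so that it serves for all gates and
wires. Soundness then amounts to writing down one equitable partition, and the
course of the refinement never has to be followed. Describing such graphs by
linear equations and closed sets is familiar from the multipedes of Gurevich and
Shelah~\cite{GS}; see also~\cite{DK}.

The original proof of (b) inspects 24 ways of joining two color classes and
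continues with an induction on the refinement rounds. We replace both by the
remark that two disjoint, equally large subsets of a $3$-set have at most one
element each. For the resulting stable graph we follow the decomposition
of~\cite{AFKKR}, with one matrix identity in place of its two compactness
lemmas. Both parts are proved in Section~\ref{sec:indiv}.

\miniheading{Fixing sets and bases.}
A \emph{base} of a group $G\le\Sym(\Omega)$ is a set of points that only the
identity fixes pointwise. A \emph{fixing set} of a graph is a base of its
automorphism group. The problems $k$-\textsc{Base-Size} and $k$-\textsc{Rigid}
ask for such a set of size~$k$, given generators of $G$ or a colored graph,
respectively. Their duals $(n-k)$-\textsc{Base-Size} and $(n-k)$-\textsc{Rigid}
ask for one that omits exactly $k$ of the $n$ points. The parameter is always~$k$.

The other main results of~\cite{AFKKR} are that the first two problems are
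\Mini-hard and that the duals are fixed-parameter tractable.
Sections~\ref{sec:fixed} and~\ref{sec:unfixed} prove both in stronger form.
Theorem~\ref{th:main} does not depend on these sections, and no result
of~\cite{AFKKR} is used in any of our proofs.

\section{Individualized vertices as the parameter}\label{sec:indiv}

We begin with Theorem~\ref{th:main}(a). The reduction starts from the same
\WP-complete problem~\cite{ADF} as the original one.

\Problem{\textsc{Weighted Monotone Circuit Satisfiability}}
  {A circuit $C$ of binary \textsc{and} and \textsc{or} gates with inputs
   $x_1,\dots,x_n$, and a number $k\le n$}{$k$}
  {Is there a $k$-element set $I\subseteq[n]$ such that $C$ accepts when
   exactly the inputs $x_i$ with $i\in I$ are true?}

An \emph{equation} is a set $e$ of two or three variables, read as
$\sum_{v\in e}v=0$ over~$\F_2$. A system $\EE$ of equations defines a
$4$-bounded graph $X(\EE)$. It has a color class $P_v=\{v_0,v_1\}$ for each
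variable~$v$, and a color class $F_e$ consisting of the solutions
$\alpha\colon e\to\F_2$ of~$e$ for each equation~$e$. The neighbors of
$\alpha\in F_e$ are the vertices $v_{\alpha(v)}$ with $v\in e$.

A partition \emph{splits} $v$ if it separates $v_0$ from~$v_1$. A set $S$ of
variables is \emph{closed} if no equation has exactly one variable outside~$S$.

\begin{lemma}\label{lem:xor}
For every system $\EE$ the following hold.
\begin{enumerate}[label=\upshape(\arabic*),nosep]
\item The variables split by an equitable partition of $X(\EE)$ form a closed
  set. If all variables are split, all cells are singletons.
\item For each closed set $S$ there is an equitable partition that splits
  exactly the variables in $S$ and divides $F_e$ into singletons whenever
  $e\subseteq S$.
\item If $\EE$ has only the zero solution, then $X(\EE)$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that all variables of $e$, except possibly $v$, are split. A
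solution of $e$ is determined by its values on $e\setminus\{v\}$, so the
vertices of $F_e$ are singleton cells. The zero solution is adjacent to $v_0$
but not to $v_1$, so $v$ is split too. This gives both statements.

(2) Split the variables in $S$, and put $\alpha,\beta\in F_e$ into one cell if
they agree on $e\cap S$. Then $\alpha$ and $\beta$ each have one neighbor in
$P_v$ for $v\in e$, and it is the same neighbor if $v\in S$. It remains to
compare $v_0$ and $v_1$ for $v\in e\setminus S$. As $S$ is closed, there is a
second variable $w\in e\setminus S$. Flipping the values of $v$ and $w$
preserves each cell in $F_e$ and exchanges the neighbors of $v_0$ in it with
those of~$v_1$.

(3) Given an automorphism, let $z(v)=1$ if it swaps $P_v$, and $z(v)=0$
otherwise. Each $\alpha\in F_e$ is determined by its neighbors, so it is mapped
to $\alpha+z|_e$. Taking $\alpha=0$ shows that $z$ solves every equation. Hence
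$z=0$, and the automorphism is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $(C,k)$ be given, with output gate~$o$. Take a \emph{node} $g^j$ for every
gate $g$, inputs included, and every $j\in[n]$. Introduce the following
\emph{rules} $B\to h$, with \emph{premises} $B$ and \emph{head}~$h$, for all
$i,j\in[n]$:
\[
\begin{array}{ll}
 \{a^j,b^j\}\to g^j & \text{if } g=a\wedge b,\\[2pt]
 \{a^j\}\to g^j \text{ and } \{b^j\}\to g^j & \text{if } g=a\vee b,\\[2pt]
 \{o^i\}\to x_i^j. &
\end{array}
\]
Thus the output of copy $i$ is the $i$th input of every copy. The variables of
$\EE$ are the nodes and two new variables $p_r,q_r$ for each rule~$r$. The rule
$r=(B\to h)$ contributes the three equations
\begin{equation}\label{eq:gadget}
  p_r=\sum_{v\in B}v,\qquad q_r=\sum_{v\in B}v,\qquad h=p_r+q_r.
\end{equation}
The reduction outputs $(X,k)$ with $X=X(\EE)$.

The equations~\eqref{eq:gadget} force $h=0$. Every node is a head, so $\EE$ has
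only the zero solution and $X$ is rigid. It stays rigid under
individualization, and a rigid graph is refinable only if it is discrete.
By~\eqref{eq:hier} it therefore suffices to show that $k$ vertices can make $X$
discrete if and only if $C$ accepts a set of size~$k$.

Suppose that $C$ accepts $I$, where $|I|=k$. Individualize one vertex in the
class of $o^i$ for each $i\in I$, and consider the stable partition. By
Lemma~\ref{lem:xor}(1), if the premises of a rule $r$ are split, then so are
$p_r$, $q_r$, and the head. Hence $x_i^j$ is split for all $i\in I$ and all~$j$.
Following the evaluation of $C$ on $I$, every $o^j$ is split. Then all input
nodes are split, hence all nodes, and hence all variables. So the partition is
discrete.

Now suppose that $C$ accepts no set of size $k$, and let $U$ be any set of $k$
vertices. Say that $j$ \emph{owns} the nodes $g^j$ and, for every rule $r$ whose
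premises lie in copy $j$, the variables $p_r,q_r$ and the three equations
of~$r$. In this way each color class gets one owner. Let $I$ be the set of
owners of the classes that meet~$U$. As $|I|\le k$ and $C$ is monotone, $C$
rejects~$I$. In particular $I\ne[n]$. Put
\[
  T=\{g^j\mid j\in I\text{, or the gate $g$ is true on input } I\},
\]
and call a rule \emph{active} if all its premises lie in~$T$. The head of an
active rule also lies in~$T$. For the rules of a gate this is clear. For
$\{o^i\}\to x_i^j$, note that $o$ is false, so $o^i\in T$ means $i\in I$, which
makes $x_i$ true.

Let $S=T\cup\{p_r,q_r\mid r\text{ is active}\}$. The equations of an active rule
are contained in~$S$. Each equation of an inactive rule $r$ has at least two
variables outside $S$: either $p_r$ and $q_r$, or one of these and a premise. So
$S$ is closed, and Lemma~\ref{lem:xor}(2) provides an equitable partition.
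All variables and equations owned by members of $I$ lie within $S$, so the
vertices of $U$ are singleton cells. The partition thus remains equitable when
$U$ is individualized. It does not split $o^j$ for $j\notin I$, and so neither
does the stable partition.
\end{proof}

\subsection{Color classes with at most three vertices}

We turn to Theorem~\ref{th:main}(b), using Reingold's theorem that undirected
reachability is in logspace~\cite{Reingold}.

Let $X$ be $3$-bounded. A \emph{pair} is a set of two vertices of the same
color. It is \emph{balanced} if its two vertices have equally many neighbors in
every color class. Call two pairs \emph{linked} if they can be written as
$\{u,v\}$ and $\{x,y\}$ so that $ux,vy$ are edges and $uy,vx$ are not. This
relation is symmetric.

\begin{lemma}\label{lem:stable}
A pair lies within a stable cell if and only if no unbalanced pair can be
reached from it along links. Hence the stable partition of a $3$-bounded graph
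is computable in logspace.
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be balanced and let $D$ be a color class. The sets
$(N(u)\setminus N(v))\cap D$ and $(N(v)\setminus N(u))\cap D$ are disjoint and
equally large. Since $|D|\le3$, they are either both empty or two singletons
$\{x\}$ and~$\{y\}$. The pairs $\{x,y\}$ arising in this way are exactly those
linked to $\{u,v\}$. So for any partition into monochromatic cells and any pair
$\{u,v\}$:
\begin{quote}
$(*)$\quad $u$ and $v$ have equally many neighbors in each cell if and only if
$\{u,v\}$ is balanced and every pair linked to it lies within a cell.
\end{quote}
By $(*)$, a pair within a stable cell is balanced and is linked only to pairs
within stable cells. It therefore reaches no unbalanced pair.

Conversely, let $R$ be the set of pairs that reach no unbalanced pair, and take
the finest partition in which each pair of $R$ lies within a cell. The pairs in
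$R$ are balanced and are linked only to pairs in~$R$. By $(*)$ and transitivity
the partition is equitable, so it refines the stable partition.
\end{proof}

We need two standard facts about an arbitrary colored graph $X$
(see~\cite{RSU,AKRV}).
\begin{itemize}[nosep]
\item[(F1)] Fractional automorphisms of $X$ vanish between different stable
  cells.
\item[(F2)] Up to isomorphism, the graphs that color refinement does not
  distinguish from $X$ are those obtained by changing the edges of $X$ while
  keeping the number of neighbors of each vertex in each stable cell.
\end{itemize}
By the \emph{five properties} we mean being discrete, amenable, compact,
refinable, and rigid. By (F1) and (F2), none of them is affected if we recolor
$X$ by its stable partition. Nor are they affected if we complement the edges
inside a color class or between two color classes. The same holds when some
vertices are individualized afterwards.

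Now let $X$ be $3$-bounded and colored by its stable partition. A regular graph
on at most three vertices is empty or complete. So is a biregular graph between
classes of different sizes, as these sizes are coprime. Between classes of equal
size, the only further options are a perfect matching and its complement. After
complementing, we may thus assume that all edges of $X$ form perfect matchings
between classes of equal size $b\in\{2,3\}$.

Let $Q$ be the graph whose vertices are the color classes and whose edges are
these matchings. The parts of $X$ over different components of $Q$ share no
colors and no edges, so $X$ has one of the five properties exactly if every part
has it. Singleton classes have all five.

Consider therefore the case that $Q$ is connected and $b\in\{2,3\}$. Number each
class by $1,\dots,b$ so that the matchings along a spanning tree of $Q$ are
identities. The other matchings generate a group $M\le S_b$, whose orbits
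correspond to the components of~$X$. The graph $X$ is not discrete, and the next
lemma settles everything else.

\begin{lemma}\label{lem:cover}
In this situation the following hold.
\begin{enumerate}[label=\upshape(\arabic*),nosep]
\item $X$ is rigid if and only if $b=3$ and $M=S_3$.
\item If $b=3$ and $M$ contains a transposition, then $X$ is neither refinable
  nor compact. Otherwise it is both.
\item $X$ is amenable if and only if $Q$ is a tree.
\item If $b=3$ and $M=1$, then two vertices of one class make $X$ discrete,
  while individualizing one vertex changes none of the five properties. In all
  other cases any vertex of a largest component makes $X$ discrete.
\end{enumerate}
\end{lemma}

\begin{proof}
A fractional automorphism consists of one doubly stochastic block $Z_D$ for each
class $D$, subject to
\[
  PZ_{D'}=Z_DP\qquad\text{for each matching $P$ from $D$ to $D'$.}
\]
By the tree edges, all blocks equal one matrix~$Z$. The other edges say that $Z$
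commutes with~$M$. In particular, the automorphism group is the centralizer of
$M$ in $S_b$, which gives~(1).

(2) If $b=3$ and $M$ contains a transposition, every automorphism preserves its
fixed point. So $X$ is not refinable, and hence not compact. Otherwise $M$ is
trivial or generated by a $b$-cycle. In the first case $Z$ is a convex
combination of permutation matrices by Birkhoff's theorem. In the second case
$Z$ is circulant, and so it is a convex combination of powers of the cycle. In
both cases these permutations commute with~$M$.

(3) By (F2), the graphs not distinguished from $X$ arise by choosing the
matchings anew. If $Q$ is a tree, they all consist of $b$ copies of~$Q$.
Otherwise one choice gives $M=1$ and another gives a transitive~$M$, so one of
these graphs is disconnected and another is connected.

(4) A vertex matched to a singleton cell is itself a singleton cell. So
individualizing a vertex turns its whole component into singleton cells. Unless
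$b=3$ and $M=1$, a largest component misses at most one vertex of each class,
and $X$ becomes discrete. If $b=3$ and $M=1$, then $X$ consists of three copies
of~$Q$. Individualizing one vertex leaves a discrete copy and a part with $b=2$,
$M=1$, and the same~$Q$. By (1)--(3), this part has the same properties as~$X$.
A second vertex from the same class makes it discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Compute the stable partition by Lemma~\ref{lem:stable}, complement as above, and
treat each component of $Q$ separately. If its part of $X$ already has the
desired property, output nothing. Otherwise output the one or two vertices named
in Lemma~\ref{lem:cover}(4). The resulting set $U$ is a smallest solution.

All tests reduce to counting and undirected reachability. Whether $Q$ is a tree
is decided by counting its edges. Whether $M$ is trivial or transitive is
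decided by counting the components of the part. For $b=3$, the group $M$
contains a transposition exactly if some $(u,v)$, with $u\ne v$ in one class,
can be moved to $(v,u)$ by letting both entries follow the same matchings. It
equals $S_3$ exactly if it is moreover transitive.

Finally, individualizing a further vertex never destroys one of the five
properties. For $b=3$ and $|M|=2$ the part has none of them, and in all other
cases Lemma~\ref{lem:cover}(4) applies to every vertex. So a solution with
exactly $k$ vertices exists if and only if $|U|\le k\le|V(X)|$.
\end{proof}

\section{Fixed vertices as the parameter}\label{sec:fixed}

The next theorem implies \cite[Theorems 2.3 and 2.6]{AFKKR}, because
$\Mini\subseteq\Wone$~\cite{DEFPR}. The passage from set covers to graphs is
taken from~\cite{AFKKR}, but we start it from the \Wone-complete problem
\textsc{Clique}~\cite{DF}. Comparing binary names inside a set cover instance is
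a known device (see~\cite{Lin}). We arrange the comparisons as in Marx's grid
tiling~\cite{Marx} to keep the sets small.

\begin{theorem}
$k$-\textsc{Rigid} and $k$-\textsc{Base-Size} are \Wone-hard, even if the group
in question is an elementary abelian $2$-group.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be a family of sets with union~$W$. Build a graph as in
Section~\ref{sec:indiv}, with a class $P_w$ for each $w\in W$, but now let $F_e$
consist of \emph{all} maps $e\to\F_2$ for $e\in\mathcal F$. As in
Lemma~\ref{lem:xor}(3), the automorphisms are the translations by vectors
$z\in\F_2^W$, and the unit vectors generate them. Such a $z$ fixes a vertex of
$F_e$ exactly if $z|_e=0$, and a vertex of $P_w$ exactly if $z(w)=0$. So the
least size of a fixing set is the least size of a cover of $W$ by members
of~$\mathcal F$.

Let $(H,k)$ be an instance of \textsc{Clique}, where $k\ge2$ and $H$ has at
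least one edge. Name its $n$ vertices by bit strings of length
$\ell=\lceil\log_2 n\rceil$. The set $W$ consists of the positions
$c\in\mathbb Z_k^2$ and of symbols $\mathrm{row}(c,t,\beta)$ and
$\mathrm{col}(c,t,\beta)$ for $t\in[\ell]$ and $\beta\in\{0,1\}$. A
\emph{choice} at $c=(i,j)$ is a pair $(u,v)$ of vertices that are equal if $i=j$
and adjacent if $i\ne j$. For each choice, $\mathcal F$ contains the set made up
of $c$ and, for all $t\in[\ell]$, the symbols
\[
 \mathrm{row}(c,t,u_t),\quad \mathrm{row}(c+(0,1),t,1-u_t),\quad
 \mathrm{col}(c,t,v_t),\quad \mathrm{col}(c+(1,0),t,1-v_t).
\]
These sets have union $W$ and size $4\ell+1$, so the graph has polynomial size.

A cover by $k^2$ sets must make exactly one choice at each position. The row
symbols of $c+(0,1)$ are then all covered if and only if $c$ and $c+(0,1)$
choose the same $u$. The same holds for columns and~$v$. So such a cover exists
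exactly if there are vertices $u^i,v^j$ such that each $(u^i,v^j)$ is a choice
at $(i,j)$. This says that $u^i=v^i$ for all $i$ and that these vertices form a
$k$-clique.
\end{proof}

\section{Unfixed vertices as the parameter}\label{sec:unfixed}

In~\cite[Theorems 3.2 and 3.3]{AFKKR} the dual problems are solved with a factor
$k^{O(k^2)}$ in the running time, by means of block systems, the minimal degree
of primitive groups, and an algorithm for automorphisms of small support. None
of these is needed. As there, a \emph{co-base} of $G\le\Sym(\Omega)$ is the
complement of a base. Equivalently, it is a set that contains the support of no
nontrivial element.

The following lemma is the core of Bochert's classical bound on the order of
primitive groups (see~\cite[Theorem 3.3B]{DM}). For twin-free graphs, fixing
sets with at most $n/2$ vertices were also constructed
in~\cite[Theorem 5.6]{GGM}.

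\begin{lemma}\label{lem:bochert}
If $G$ contains no $3$-cycle and $S$ is an inclusion-maximal co-base, then
$\Omega\setminus S$ is a co-base too.
\end{lemma}

\begin{proof}
Otherwise some $g\ne1$ has its support outside~$S$. Pick $x\in\supp(g)$ and let
$y=x^g$. By maximality, some $h\in G$ satisfies
$x\in\supp(h)\subseteq S\cup\{x\}$. The two supports meet only in $x$, so
$g^{-1}hg=(x\,y)h(x\,y)$. Hence $h^{-1}g^{-1}hg=(x^h\,y)(x\,y)$ is a $3$-cycle
in~$G$.
\end{proof}

\begin{theorem}
$(n-k)$-\textsc{Base-Size} has a kernel with fewer than $2k$ points and is
solvable in time $4^kk^{O(1)}+n^{O(1)}$. The problem $(n-k)$-\textsc{Rigid} is
solvable in time $k^{O(k)}n^{O(1)}$.
\end{theorem}

\begin{proof}
We look for a co-base of size~$k$. Suppose that $G$ contains a $3$-cycle
$(a\,b\,c)$. Every co-base misses one of $a,b,c$, so its image under some power
of the cycle is a co-base that misses~$a$. We may therefore replace $G$ by the
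stabilizer of $a$, acting on $\Omega\setminus\{a\}$. Repeat this until no
$3$-cycle is left.

If now $|\Omega|\ge2k$, the answer is yes. Indeed, a greedily grown co-base
either reaches size $k$ or becomes maximal earlier, and in the latter case any
$k$ points outside it form a co-base by Lemma~\ref{lem:bochert}. If
$|\Omega|<2k$, test all of the at most $4^k$ subsets of size~$k$.

For a group given by generators, membership tests and pointwise stabilizers take
polynomial time, and $O(|\Omega|^2)$ generators suffice~\cite{Seress}. For a
graph, generators are not needed. We test directly whether a $3$-cycle is an
automorphism, we pass to a stabilizer by individualizing $a$, and we recognize a
co-base of size at most $k$ by trying its at most $k!$ permutations.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADF} K.~Abrahamson, R.~Downey, M.~Fellows. Fixed-parameter tractability
  and completeness IV. \emph{Ann. Pure Appl. Logic} 73, 1995.
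\bibitem{AFKKR} V.~Arvind, F.~Fuhlbr\"uck, J.~K\"obler, S.~Kuhnert, G.~Rattan.
  The parameterized complexity of fixing number and vertex individualization in
  graphs. arXiv:1606.04383; MFCS 2016; \emph{ACM Trans. Comput. Theory} 14(2),
  2022.
\bibitem{AKRV} V.~Arvind, J.~K\"obler, G.~Rattan, O.~Verbitsky. Graph
  isomorphism, color refinement, and compactness. \emph{Comput. Complexity}
  26(3), 2017.
\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, N.~Immerman. An optimal lower bound on the
  number of variables for graph identification. \emph{Combinatorica} 12, 1992.
\bibitem{DK} A.~Dawar, K.~Khan. Constructing hard examples for graph
  isomorphism. arXiv:1809.08154.
\bibitem{DM} J.~Dixon, B.~Mortimer. \emph{Permutation Groups}. Springer, 1996.
\bibitem{DEFPR} R.~Downey, V.~Estivill-Castro, M.~Fellows, E.~Prieto,
  F.~Rosamond. Cutting up is hard to do. \emph{Electron. Notes Theor. Comput.
  Sci.} 78, 2003.
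\bibitem{DF} R.~Downey, M.~Fellows. Fixed-parameter tractability and
  completeness II. \emph{Theoret. Comput. Sci.} 141, 1995.
\bibitem{GGM} D.~Garijo, A.~Gonz\'alez, A.~M\'arquez. Resolving sets for
  breaking symmetries of graphs. arXiv:1401.3686.
\bibitem{Grohe} M.~Grohe. Equivalence in finite-variable logics is complete for
  polynomial time. \emph{Combinatorica} 19, 1999.
\bibitem{GS} Y.~Gurevich, S.~Shelah. On finite rigid structures.
  \emph{J. Symbolic Logic} 61, 1996.
\bibitem{Lin} B.~Lin. A simple gap-producing reduction for the parameterized set
  cover problem. arXiv:1902.03702.
\bibitem{Marx} D.~Marx. On the optimality of planar and geometric approximation
  schemes. FOCS 2007.
\bibitem{RSU} M.~Ramana, E.~Scheinerman, D.~Ullman. Fractional isomorphism of
  graphs. \emph{Discrete Math.} 132, 1994.
\bibitem{Reingold} O.~Reingold. Undirected connectivity in log-space.
  \emph{J. ACM} 55(4), 2008.
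\bibitem{Seress} \'A.~Seress. \emph{Permutation Group Algorithms}. Cambridge
  University Press, 2003.
\end{thebibliography}
\end{document}
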